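\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}

\title[A short proof of sharp polynomial decay]{A short proof of sharp polynomial decay for polynomially controlled damping on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{damped waves, singular damping, resolvent estimates}

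\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kleinhenz and Wang that damping on the torus which behaves like the $\beta$-th power of the distance to a union of parallel strips gives decay at the sharp rate $t^{-\frac{\beta+2}{\beta+3}}$. The proof is the same for every $\beta>-1$. Both the decay and its sharpness follow from one pointwise bound, obtained by variation of constants and the Cauchy--Schwarz inequality. Sharpness holds for every damping in the class that vanishes on a strip.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Introduction}
Let $\Sb^1=\R/2\pi\mathbb{Z}$ and $\T^2=\Sb^1_x\times\Sb^1_y$, and let $W=W(x)\ge0$ be integrable. This paper concerns the damped wave equation
\begin{equation}\label{DWE}
\begin{cases}
(\partial_t^2-\Delta+W\partial_t)u=0 \quad\text{on }\T^2,\\
(u,\partial_tu)|_{t=0}=(u_0,u_1),
\end{cases}
\end{equation}
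and the decay of its energy
\[
E(u,t)=\frac12\int_{\T^2}|\nabla u|^2+|\partial_tu|^2\,dx\,dy.
\]
If $W$ vanishes on a strip, the vertical geodesics in the strip are never damped. The decay rate for regular data is then decided by how $W$ turns on at the edges of the strip. Kleinhenz and Wang \cite{KW} showed that if it turns on like the $\beta$-th power of the distance, with $\beta>-1$, then the sharp rate for $E^{1/2}$ is $\langle t\rangle^{-\frac{\beta+2}{\beta+3}}$.

Their theorem combines four arguments. The decay is proved by one Morawetz multiplier argument when $\beta\ge0$ \cite{DK} and by another when $\beta<0$ \cite{KW}. Sharpness is proved by one construction of complex eigenvalues when $\beta\ge0$ \cite{Kle19} and by another when $\beta<0$ \cite{KW}. This suggests two questions.

\begin{question}\label{q1}
Is there a direct proof of the decay that does not see the sign of $\beta$?
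\end{question}
\begin{question}\label{q2}
Can sharpness be read off from the estimate that gives the decay?
\end{question}

We answer both in the affirmative.

\subsection{Main results}
The first result is \cite[Theorem 1]{KW}. The class $X^\beta_\theta$, the space $\Dc$ and the seminorm $N$ are recalled in Definitions \ref{d:X} and \ref{d:D}.

\begin{theorem}[Polynomial decay]\label{t:decay}
Let $\beta\in(-1,\infty)$ and $W=\sum_{j=1}^nW_j(x)$, where $n\ge1$ and $W_j\in X^\beta_{\theta_j}$. There is $C>0$ such that every solution of \eqref{DWE} with $(u_0,u_1)\in\Dc$ satisfies
\[
E(u,t)^{\frac12}\le C\langle t\rangle^{-\frac{\beta+2}{\beta+3}}N(u_0,u_1),\qquad t\ge0.
\]
\end{theorem}

\begin{theorem}[Sharpness]\label{t:sharp}
Let $\beta$ and $W$ be as in Theorem \ref{t:decay}, and suppose that $W$ vanishes on an interval of positive length. There is $c>0$ such that for each $t\ge0$ some solution with $(u_0,u_1)\in\Dc$ satisfies
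\[
E(u,t)^{\frac12}\ge c\langle t\rangle^{-\frac{\beta+2}{\beta+3}}N(u_0,u_1)>0.
\]
\end{theorem}

Theorem \ref{t:sharp} contains \cite[Theorem 2]{KW}. Indeed, the damping $\mathbf{1}_{|x|\ge\pi/2}((|x|-\frac\pi2)^\beta+1)$ used there for $\beta\in(-1,0)$ lies in $X^\beta_0$, and for any $C,\epsilon>0$ we have $c>C\langle t\rangle^{-\epsilon}$ when $t$ is large.

\begin{definition}[Polynomially controlled damping]\label{d:X}
Let $\theta\in\Sb^1$. A measurable function $h$ on $\Sb^1$ belongs to $X^\beta_\theta$ if there are $C_0>0$ and an arc $I=[\theta-\sigma,\theta+\sigma]$, with $0<\sigma<\pi$, such that $h=0$ on $I$ and
\[
C_0^{-1}\dist(x,I)^\beta\le h(x)\le C_0\dist(x,I)^\beta,\qquad x\notin I.
\]
\end{definition}

\begin{definition}[Admissible initial data]\label{d:D}
The space $\Dc$ consists of the pairs $(u_0,u_1)\in H^1(\T^2)\times H^1(\T^2)$ with $-\Delta u_0+Wu_1\in L^2(\T^2)$. For such a pair we put
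\[
N(u_0,u_1)=\|\nabla u_0\|_{L^2}+\|u_1\|_{H^1}+\|-\Delta u_0+Wu_1\|_{L^2}.
\]
\end{definition}

Pointwise statements about $W$ are meant almost everywhere, and norms without a subscript are $L^2$-norms. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$.

\subsection{Literature review}
Anantharaman and L\'eautaud \cite{AL} asked how the decay rate on the torus depends on the vanishing rate of the damping. For the indicator function of a strip, the rate $t^{-2/3}$ was obtained by Stahn \cite{Sta} from explicit solution formulas, and its optimality is due to Nonnenmacher in the appendix of \cite{AL}. For exact powers with $\beta>0$, Kleinhenz \cite{Kle19} proved decay with exponent $\frac{\beta+2}{\beta+4}$ and showed that no exponent above $\frac{\beta+2}{\beta+3}$ is possible.

The closest works to ours are \cite{DK} and \cite{KW}. Datchev and Kleinhenz \cite{DK} reached the sharp exponent for $\beta\ge0$. They use a frequency-dependent Morawetz multiplier, weighted estimates for the derivative of the solution, and a splitting of the source term into a number of pieces that depends on $\beta$. In \cite{KW} the multiplier argument is reworked for $\beta<0$, and quasimodes are built by matching solutions of a half-line problem with a complex potential. Multipliers are also the tool in the later extension to non-polynomial profiles \cite{Kle25}. From \cite{DK,KW} we keep the separation of variables, the dissipation estimate \eqref{e:diss}, and the length scale $|\lambda|^{-1/(\beta+2)}$ at frequency $\lambda$. Cutting off at a frequency-dependent level of the damping goes back to Burq and Hitrik \cite{BH}.

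Our replacement for the multiplier has its origin in control theory. Burq and Zworski \cite{BZ} combined a cutoff with the variation of constants formula to bound solutions of the one-dimensional Helmholtz equation uniformly in the energy. Versions with a shrinking observation interval were given by Hillairet and Marzuola \cite[Appendix A]{HM} and by Tao \cite{Tao}. What we add is that if the cutoff is placed at the above scale, and its error and the damping term are both measured in $L^1$, then this formula loses nothing. It gives the sharp upper bound, and at the edges of the strip it gives the matching lower bound.

\subsection{Paper outline}
Section \ref{s:semigroup} is a version of the standard reduction, as in \cite{AL,KW}, to the stationary operator
\[
P_\lambda=-\Delta-i\lambda W-\lambda^2:H^1(\T^2)\to H^{-1}(\T^2),\qquad\lambda\in\R.
\]
We include the proof because $W$ may be unbounded.

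\begin{proposition}[Resolvent estimates give decay]\label{p:reduction}
Let $0\le W\in L^1(\Sb^1)$ be nonzero and let $\delta>0$. Suppose that for each $\lambda_0>0$ there is $C>0$ such that
\begin{equation}\label{e:torus}
\|w\|\le C|\lambda|^\delta\|P_\lambda w\|
\end{equation}
whenever $|\lambda|\ge\lambda_0$, $w\in H^1$ and $P_\lambda w\in L^2$. Then $P_\lambda$ is invertible for all real $\lambda\ne0$, and
\[
E(u,t)^{\frac12}\lesssim\langle t\rangle^{-\frac1{1+\delta}}N(u_0,u_1),\qquad t\ge0,\quad(u_0,u_1)\in\Dc.
\]
\end{proposition}

In Section \ref{s:resolvent} we prove the pointwise bound, Lemma \ref{l:key}, and integrate its square to obtain Theorem \ref{t:decay}. In Section \ref{s:sharp} we evaluate it at two points to obtain Theorem \ref{t:sharp}. Beyond textbook functional analysis, we quote only the abstract theorems of Lumer--Phillips and Borichev--Tomilov.

\section{Semigroups generated by integrable damping}\label{s:semigroup}
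In this section $W$ is any nonzero, non-negative function in $L^1(\Sb^1)$, and function spaces are over $\T^2$.

\begin{lemma}[Compactness]\label{l:compact}
Multiplication by $\sqrt W$ is compact from $H^1$ to $L^2$. Hence $W:H^1\to H^{-1}$ is compact, and $P_\lambda$ is Fredholm of index $0$.
\end{lemma}
\begin{proof}
On the circle, $\sup|h|^2\lesssim\|h\|\|h\|_{H^1}$. Applying this to $h=u(\cdot,y)$ and integrating in $y$ gives
\[
\|\sqrt Wu\|^2\lesssim\|W\|_{L^1(\Sb^1)}\|u\|\|u\|_{H^1}.
\]
The first claim now follows from Rellich's theorem. So $W=(\sqrt W)^*\sqrt W$ is compact, and $P_\lambda$ is a compact perturbation of the isomorphism $1-\Delta$.
\end{proof}

Let $\Hc=(H^1/\C)\times L^2$, with the Hilbert norm $\|(u,v)\|_\Hc^2=\|\nabla u\|^2+\|v\|^2$. On the image of $\Dc$ in $\Hc$, define
\[
\Ac(u,v)=(v,\Delta u-Wv).
\]

\begin{lemma}[Contraction semigroup]\label{l:semigroup}
The operator $\Ac$ has a bounded inverse and generates a contraction semigroup on $\Hc$.
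\end{lemma}
\begin{proof}
Let $(f,g)\in\Hc$, with the representative $f$ of mean zero. The equation $\Ac(u,v)=(f,g)$ says that $v=f+c$ for a constant $c$, and $\Delta u=g+Wv$. The latter has a solution in $H^1/\C$, necessarily unique, exactly when $\int(g+Wv)=0$. Since $\int W>0$, this determines $c$. By Lemma \ref{l:compact}, $c$, $v$ and $u$ depend boundedly on $(f,g)$. Thus $0$ is in the resolvent set of $\Ac$, and so is every small $s>0$.

Moreover, $\operatorname{Re}\langle\Ac U,U\rangle_\Hc=-\|\sqrt Wv\|^2\le0$ for $U=(u,v)$ in the domain. By the Lumer--Phillips theorem \cite[Corollary II.3.20]{EN}, a dissipative operator $\Ac$ on a Hilbert space, with $s-\Ac$ surjective for some $s>0$, generates a contraction semigroup.
\end{proof}

Let $U\in\Hc$ be the class of $(u_0,u_1)\in\Dc$, and let $v(t)$ be the second component of $e^{t\Ac}U$. Then $u(t)=u_0+\int_0^tv(s)\,ds$ is the solution of \eqref{DWE}. It is unique in $C^1([0,\infty);H^1)\cap C^2([0,\infty);L^2)$, as the energy of such solutions does not increase. By the definitions,
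\begin{equation}\label{e:dictionary}
2E(u,t)=\|e^{t\Ac}U\|_\Hc^2,\qquad N(u_0,u_1)\asymp\|U\|_\Hc+\|\Ac U\|_\Hc.
\end{equation}

\begin{proposition}[Borichev--Tomilov, {\cite[Theorem 2.4]{BT}}]\label{p:BT}
Let $\Ac$ generate a bounded strongly continuous semigroup on a Hilbert space, with no spectrum on $i\R$, and let $\gamma>0$. If $\|(\Ac+i\lambda)^{-1}\|=O(|\lambda|^\gamma)$ as $\lambda\to\pm\infty$, then $\|e^{t\Ac}\Ac^{-1}\|=O(t^{-1/\gamma})$ as $t\to\infty$, both in operator norm.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p:reduction}]
1. Fix $\lambda_0>0$ and let $|\lambda|\ge\lambda_0$. By \eqref{e:torus}, $P_\lambda$ is injective, so it is invertible by Lemma \ref{l:compact}. The real part of $\langle P_\lambda w,w\rangle$ gives $\|\nabla w\|^2\le\lambda^2\|w\|^2+\|w\|\|P_\lambda w\|$. Together with \eqref{e:torus} and $P_\lambda^*=P_{-\lambda}$, this yields
\begin{equation}\label{e:dual}
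\|P_\lambda^{-1}\|_{H^{-1}\to L^2}=\|P_{-\lambda}^{-1}\|_{L^2\to H^1}\lesssim|\lambda|^{1+\delta}.
\end{equation}

2. For $U=(u,v)$ and $F=(f,g)\in\Hc$, the equation $(\Ac+i\lambda)U=F$ reads
\begin{equation}\label{e:system}
\nabla v+i\lambda\nabla u=\nabla f,\qquad\Delta u-Wv+i\lambda v=g.
\end{equation}
Equivalently, $u=(f-v)/(i\lambda)$ modulo constants and $P_\lambda v=i\lambda g-\Delta f$. So there is exactly one solution in $(H^1/\C)\times H^1$, and it lies in the domain of $\Ac$ by \eqref{e:system}. From \eqref{e:torus} and \eqref{e:dual} we get $\|v\|\lesssim|\lambda|^{1+\delta}\|F\|_\Hc$. Pairing the second equation of \eqref{e:system} with $v$ and using the first, we find
\[
i\lambda\left(\|v\|^2-\|\nabla u\|^2\right)-\|\sqrt Wv\|^2=\langle g,v\rangle+\langle\nabla u,\nabla f\rangle.
\]
The imaginary part gives $\|U\|_\Hc^2\le2\|v\|^2+|\lambda|^{-1}\|F\|_\Hc\|U\|_\Hc$, and hence $\|U\|_\Hc\lesssim|\lambda|^{1+\delta}\|F\|_\Hc$.

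3. Since $\lambda_0$ was arbitrary and $\Ac$ is invertible, $\Ac$ has no spectrum on $i\R$. Proposition \ref{p:BT} gives $\|e^{t\Ac}U\|_\Hc\lesssim\langle t\rangle^{-1/(1+\delta)}\|\Ac U\|_\Hc$, and we conclude by \eqref{e:dictionary}.
\end{proof}

\section{Resolvent estimates in one dimension}\label{s:resolvent}
From here on $W$ is as in Theorem \ref{t:decay}, and
\[
\delta=\frac1{\beta+2},\qquad\text{so that}\qquad\frac1{1+\delta}=\frac{\beta+2}{\beta+3}.
\]
Fix $\lambda_0>0$. Implicit constants may depend on $W$, $\beta$ and $\lambda_0$, and on nothing else.

\begin{proposition}[Resolvent estimate on the circle]\label{p:1d}
Let $\lambda,\mu^2\in\R$ with $|\lambda|\ge\lambda_0$, where $\mu^2$ may be negative. If $u\in H^1(\Sb^1)$ and $f\in L^2(\Sb^1)$ satisfy
\begin{equation}\label{e:ode}
-u''-i\lambda Wu-\mu^2u=f,
\end{equation}
then $\|u\|\lesssim|\lambda|^\delta\|f\|$.
\end{proposition}

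\begin{proof}[Proof of Theorem \ref{t:decay}, assuming Proposition \ref{p:1d}]
Let $w\in H^1(\T^2)$ with $P_\lambda w\in L^2$. The $k$-th Fourier coefficients in $y$ of $w$ and $P_\lambda w$ satisfy \eqref{e:ode} with $\mu^2=\lambda^2-k^2$. Parseval's identity gives \eqref{e:torus}, and Proposition \ref{p:reduction} applies.
\end{proof}

We turn to Proposition \ref{p:1d}. By \eqref{e:ode} we have $u''\in L^1$, so $u'$ is absolutely continuous. This justifies all integrations by parts below. Pairing \eqref{e:ode} with $u$ gives
\begin{equation}\label{e:pair}
\|u'\|^2-\mu^2\|u\|^2-i\lambda\int W|u|^2=\langle f,u\rangle,
\end{equation}
and the imaginary part is the dissipation estimate
\begin{equation}\label{e:diss}
\int|\lambda|W|u|^2\le\|f\|\|u\|.
\end{equation}

Let $I_j$ be the arc on which $W_j$ vanishes. Then $W$ vanishes exactly on $Z=\bigcap_jI_j$, which is a finite disjoint union of arcs $[p,q]$, possibly with $p=q$. Put $d(x)=\dist(x,Z)$, with $d\equiv\infty$ if $Z$ is empty.

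\begin{lemma}[Size of the damping]\label{l:size}
Fix a sufficiently small $r\in(0,1)$ and set $\ell=r\langle\lambda\rangle^{-\delta}$. For $|\lambda|\ge\lambda_0$:
\begin{enumerate}
\item[(a)] $|\lambda|W\gtrsim\ell^{-2}$ on $\{\ell\le d\le2\ell\}$;
\item[(b)] $\int_{\{d\le2\ell\}}|\lambda|W\lesssim\ell^{-1}$;
\item[(c)] $|\lambda|W\gtrsim1$ on $\{d\ge\ell\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $[p,q]$ be a component of $Z$. Each $I_j$ either continues past $q$ or ends at $q$, and at least one ends there. So $W\asymp(x-q)^\beta$ just to the right of $q$, and likewise $W\asymp(p-x)^\beta$ just to the left of $p$. Choose $r$ so small that the arcs $[p-2r,q+2r]$ are disjoint and shorter than $2\pi$, and $W\asymp d^\beta$ on $\{0<d\le2r\}$.

Since $|\lambda|\asymp\ell^{-\beta-2}$, we get (a), and also (b) because $\beta>-1$. On $\{\ell\le d\le r\}$ we have $d^\beta\ge d^{\beta+2}\ge\ell^{\beta+2}$, which gives (c) there. Finally, the compact set $\{d\ge r\}$ is covered by the open sets $\Sb^1\setminus I_j$, on each of which $W$ has locally a positive lower bound. So $W\gtrsim1$ on $\{d\ge r\}$.
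\end{proof}

Both theorems rest on the next lemma.

\begin{lemma}[Pointwise bound]\label{l:key}
In the setting of Proposition \ref{p:1d}, suppose $\mu^2\ge-1$, and let $[p,q]$ be a component of $Z$. Then for $x\in[p-\ell,q+\ell]$,
\begin{equation}\label{e:key}
|u(x)|\lesssim\bigl(2\ell+\min\{x-p,\,q-x\}\bigr)\left(\ell^{-\frac12}\|f\|^{\frac12}\|u\|^{\frac12}+\|f\|\right).
\end{equation}
\end{lemma}
\begin{proof}
1. By reflection, it suffices to prove \eqref{e:key} with $x-p$ in place of the minimum. The first factor is then the length of $J=[p-2\ell,x]$. Note that $\ell\le|J|\le2\pi$ and $J\subset\{d\le2\ell\}$.

Let $S(s)=\mu^{-1}\sin(\mu s)$, with $S(s)=s$ if $\mu=0$. As $\mu^2\ge-1$, for $s\in[0,2\pi]$ we have $|S'(s)|\le\cosh2\pi$, and so $|S(s)|\lesssim s$. Take a smooth $\chi$ on $\R$ that equals $0$ to the left of $p-2\ell$ and $1$ to the right of $p-\ell$, with $|\chi^{(m)}|\lesssim\ell^{-m}$ for $m=0,1,2$. Put
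\[
\psi(s)=\chi(s)S(x-s),\qquad s\in J.
\]
Then $\psi=\psi'=0$ at $p-2\ell$, while $\psi(x)=0$ and $\psi'(x)=-1$. Integrating by parts and using \eqref{e:ode},
\begin{equation}\label{e:green}
u(x)=\int_J(u''\psi-u\psi'')=-\int_J(f+i\lambda Wu)\psi-\int_J(\psi''+\mu^2\psi)u.
\end{equation}

2. We have $|\psi|\lesssim|J|$. The function
\[
\psi''+\mu^2\psi=\chi''(s)S(x-s)-2\chi'(s)S'(x-s)
\]
is supported in $[p-2\ell,p-\ell]$, and there, by Lemma \ref{l:size}(a),
\[
|\psi''+\mu^2\psi|\lesssim|J|\ell^{-2}+\ell^{-1}\lesssim|J|\ell^{-2}\lesssim|J|\,|\lambda|W.
\]
So \eqref{e:green} and the Cauchy--Schwarz inequality give
\[
\frac{|u(x)|}{|J|}\lesssim\int_J|\lambda|W|u|+\int_J|f|
\lesssim\left(\int_J|\lambda|W\right)^{\frac12}\left(\int_J|\lambda|W|u|^2\right)^{\frac12}+\|f\|.
\]
Now Lemma \ref{l:size}(b) and \eqref{e:diss} yield \eqref{e:key}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:1d}]
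If $\mu^2<-1$, the real part of \eqref{e:pair} gives $\|u\|\le\|f\|$. If $\mu^2\ge-1$, we use Lemma \ref{l:key} on $\{d\le\ell\}$, where the first factor in \eqref{e:key} is at most $2\pi$. On $\{d>\ell\}$ we use Lemma \ref{l:size}(c) and \eqref{e:diss}. This gives
\[
\int_{\{d\le\ell\}}|u|^2\lesssim\ell^{-1}\|f\|\|u\|+\|f\|^2,\qquad
\int_{\{d>\ell\}}|u|^2\lesssim\|f\|\|u\|.
\]
Adding these and applying Young's inequality, we get $\|u\|\lesssim\ell^{-1}\|f\|\asymp|\lambda|^\delta\|f\|$.
\end{proof}

\begin{remark}
It matters that $\lambda Wu$ is measured in $L^1(J)$. For $\beta\ge0$, bounding its $L^2(J)$-norm by means of $\sup_JW$ and \eqref{e:diss} replaces $\ell^{-1/2}$ by $\ell^{-1}$ in \eqref{e:key}. This leads only to the exponent $\frac{\beta+2}{\beta+4}$ found in \cite{Kle19}. For $\beta\le-\frac12$, the function $Wu$ need not be in $L^2(J)$ at all.
\end{remark}

\section{Sharpness of energy decay}\label{s:sharp}
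Under the hypothesis of Theorem \ref{t:sharp}, $Z$ has a component $[p,q]$ with $p<q$. We force the equation with the first Dirichlet eigenfunction of this interval. Let
\[
\mu=\frac\pi{q-p},\qquad\varphi(x)=\mathbf{1}_{[p,q]}(x)\sin(\mu(x-p)),\qquad\lambda_k=(k^2+\mu^2)^{\frac12},\quad k=1,2,\dots.
\]
We have proved \eqref{e:torus}, so $P_{\lambda_k}$ is invertible by Proposition \ref{p:reduction}. We may therefore define the nonzero functions
\[
w_k=P_{\lambda_k}^{-1}\bigl(\varphi(x)e^{iky}\bigr)\in H^1(\T^2).
\]

\begin{proposition}[Quasimodes]\label{p:quasi}
There is $k_0\ge1$ such that $\|P_{\lambda_k}w_k\|\lesssim k^{-\delta}\|w_k\|$ for $k\ge k_0$.
\end{proposition}
\begin{proof}
The Fourier coefficient $u(x)=\frac1{2\pi}\int w_k(x,y)e^{-iky}\,dy$ solves \eqref{e:ode} with $\lambda=\lambda_k\ge1$ and $f=\varphi$. Since $W=0$ on $[p,q]$, two integrations by parts give
\[
\frac{q-p}2=\int_p^q\varphi^2=\int_p^q(-u''-\mu^2u)\varphi=-\mu\bigl(u(p)+u(q)\bigr).
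\]
At $x=p$ and $x=q$, the first factor in \eqref{e:key} equals $2\ell$. Therefore
\[
1\lesssim|u(p)|+|u(q)|\lesssim(\ell\|u\|)^{\frac12}+\ell.
\]
As $\ell\asymp k^{-\delta}\to0$, for large $k$ we get $\|w_k\|\ge\|u\|\gtrsim\ell^{-1}\asymp k^\delta$. On the other hand, $\|P_{\lambda_k}w_k\|$ does not depend on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
1. For $k\ge k_0$, take $(u_0,u_1)=(w_k,-i\lambda_kw_k)$. This pair is in $\Dc$, because $-\Delta u_0+Wu_1=P_{\lambda_k}w_k+\lambda_k^2w_k\in L^2$. Its class $U\in\Hc$ satisfies $\|U\|_\Hc\ge k\|w_k\|>0$ and $(\Ac+i\lambda_k)U=(0,-P_{\lambda_k}w_k)$. By Proposition \ref{p:quasi}, there is $C_1$ independent of $k$ with
\[
\|(\Ac+i\lambda_k)U\|_\Hc\le C_1k^{-1-\delta}\|U\|_\Hc.
\]
In particular $N(u_0,u_1)\lesssim k\|U\|_\Hc$, by \eqref{e:dictionary}.

2. We have
\[
e^{it\lambda_k}e^{t\Ac}U-U=\int_0^te^{is\lambda_k}e^{s\Ac}(\Ac+i\lambda_k)U\,ds.
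\]
Since $e^{s\Ac}$ is a contraction, it follows that $\|e^{t\Ac}U\|_\Hc\ge(1-C_1tk^{-1-\delta})\|U\|_\Hc$. Given $t\ge0$, let $k$ be the least integer with $k\ge k_0$ and $k^{1+\delta}\ge2C_1t$. Then $k\lesssim\langle t\rangle^{1/(1+\delta)}$, and
\[
(2E(u,t))^{\frac12}\ge\tfrac12\|U\|_\Hc\gtrsim k^{-1}N(u_0,u_1)\gtrsim\langle t\rangle^{-\frac{\beta+2}{\beta+3}}N(u_0,u_1)>0.\qedhere
\]
\end{proof}

\end{document}
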